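# The Weil representation on a maximal compact subgroup or an elliptic maximal torus: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maktouf and Torasso showed that, over a $p$-adic field with $p$ odd, the Weil representation is multiplicity free on every maximal compact subgroup and every elliptic maximal torus, and they listed its constituents. We give a short proof of this theorem, including the splitting of the metaplectic cover and the formulas for the eigenvectors. The proof is linear algebra in the spaces of vectors fixed by a lattice. It uses neither Howe duality nor Gauss sums.

*Keywords:* Weil representation, metaplectic cover, lattice model, multiplicity one. *MSC:* 22E50.

## 1. Introduction

Many explicit computations with the local theta correspondence depend on how the Weil representation breaks up under a compact subgroup. In odd residual characteristic, Maktouf and Torasso [MT1] answered this question for maximal compact subgroups and for elliptic maximal tori. This article gives an elementary proof of their theorem in the same generality.

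Let $k$ be a finite extension of $\mathbb Q_p$ with $p\ne2$, let $\psi$ be a nontrivial character of $k$, and let $(W,\beta)$ be a symplectic $k$-space of dimension $2r>0$. By the Stone–von Neumann theorem there is, up to equivalence, exactly one strongly continuous irreducible family of unitary operators $\rho(w)$, $w\in W$, on a Hilbert space $\mathcal H$ such that
$$\rho(v)\rho(w)=\psi(\tfrac12\beta(v,w))\,\rho(v+w).\tag{1.1}$$
Consider the pairs $(g,M)$ with $g\in Sp(W)$, $M$ unitary and $M\rho(w)M^{-1}=\rho(gw)$ for all $w$. They form a central extension $\widehat{Sp}(W)$ of $Sp(W)$ by the unit circle. Exactly one subgroup of $\widehat{Sp}(W)$ maps onto $Sp(W)$ with kernel $\{\pm1\}$ (see [We], [MVW, Chapter 2]). This is the metaplectic group $Mp(W)$, and $(g,M)\mapsto M$ is its Weil representation.

We work in the finite-dimensional spaces $\mathcal H^L$ of vectors fixed by a lattice $L$, and use two facts about them. The operators $\rho(w)$ provide a basis of $\operatorname{End}(\mathcal H^L)$, and the even part of $\mathcal H^L$ has dimension one more than the odd part.

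A maximal compact subgroup of $Sp(W)$ is the stabiliser $K_B$ of a good lattice $B$. We lift it to $\widehat{Sp}(W)$ by requiring equal determinants on the even and odd parts of $\mathcal H^B$. This normalisation is known for finite symplectic groups (see [La, §4]). We show that the square of the quotient of the two determinants extends to a character of all of $\widehat{Sp}(W)$, with kernel $Mp(W)$. Hence the lift lies in $Mp(W)$ (Theorem 4.1.1). We have not seen this argument elsewhere, although the use of determinant lines to study central extensions is classical [ADK]. The lift is the one defined by Waldspurger [Wa]. In [MT1] it is shown to lie in $Mp(W)$ by comparing three models of $\mathcal H$ on generators of $K_B$, starting from the self-dual case treated in [MVW].

The irreducible $K_B$-subspaces are spaces of even or odd functions with prescribed support (Theorem 5.2.1). D. Prasad [DPr] obtained this for self-dual $B$. The proof in [MT1] goes through matrix computations with congruence subgroups and a decomposition under a smaller group. Takahashi [Ta] works with generators in the Schrödinger model, and also covers $p=2$, which we do not. We count orbits, following Cliff, McNeilly and Szechtman [CMS1, CMS2]. Their method also appears in [APr], [DP] and [MT1, §3.5]. Applied directly to $\mathcal H^L$, it needs no theory of symplectic groups over finite rings, and two transvections suffice to find the orbits.

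For tori, [MT1] deduces multiplicity one from the Howe duality theorem [Wa]. It then parametrises the characters of congruence subgroups, and identifies one exceptional character through a trace computation that uses the theorems of Stickelberger and Hasse–Davenport. The case $\dim W=2$ was studied earlier by Moen [Moe], Yang [Ya], and Murase and Sugano [MS], and the finite field case by Gérardin [Gé]. The later paper [MT2] reduces the list of characters to Yang's theorem. Here multiplicity one follows from Gelfand's anti-involution trick (Theorem 6.2.1); see [BJR] for the related theory over $\mathbb R$. The list of characters then comes from a conductor computation and a dimension count, and the equality of the two determinants identifies the exceptional character (Theorems 6.3.1 and 6.4.1). The case $\dim W=2$ is not assumed.

Apart from the facts recalled above and textbook algebra, we quote only the lattice model and the descriptions of maximal compact subgroups and elliptic maximal tori. Each is stated where it is used.

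## 2. Maximal compact subgroups and their orbits

**2.1.** Write $\mathcal O$ for the ring of integers of $k$, $\varpi$ for a uniformiser and $q$ for the order of the residue field. Let $\varpi^\lambda\mathcal O$ be the largest fractional ideal on which $\psi$ is trivial.

A *lattice* is a compact open $\mathcal O$-submodule $L$ of $W$. Since $p\neq2$, we have $\frac12L=L$. The dual lattice is
$$L^*=\{w\mid\psi(\beta(w,L))=1\}=\{w\mid\beta(w,L)\subset\varpi^\lambda\mathcal O\}.$$
One has $L^{**}=L$, and $x\mapsto\psi(\beta(x,\cdot))$ identifies $W/L^*$ with the character group of $L$.

We call $L$ *integral* if $L\subset L^*$, and *self-dual* if $L=L^*$. If $L$ is integral and $w\in L^*$, then $L+\mathcal Ow$ is integral. So every integral $L$ lies in a self-dual lattice $A$, and $[L^*:A]=[A:L]$ by duality.

A lattice $B$ is *good* if $\varpi B^*\subset B\subset B^*$. We then write $[B^*:B]=q^{2l}$, where $0\le l\le r$. The maximal compact subgroups of $Sp(W)$ are the stabilisers $K_B$ of good lattices [BT].

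**2.2.** Fix a good lattice $B$.

**Lemma 2.2.1.** *Each of the sets $B\setminus\varpi B^*$ and $B^*\setminus B$ is either empty or a single $K_B$-orbit.*

*Proof.* Let $(\Lambda,\Lambda',b)$ be either $(B,\varpi B^*,\varpi^{-\lambda}\beta)$ or $(B^*,B,\varpi^{1-\lambda}\beta)$. In both cases $K_B$ is the stabiliser of $\Lambda$, and
$$b(\Lambda,\Lambda)\subset\mathcal O,\qquad \Lambda'=\{w\in\Lambda\mid b(\Lambda,w)\subset\varpi\mathcal O\}.$$
Let $x,y\in\Lambda\setminus\Lambda'$. A group is never the union of two proper subgroups, so there is $z\in\Lambda$ such that $b(z,x)$ and $b(z,y)$ are both units. The symplectic transvection
$$t_{x,z}:w\longmapsto w+\frac{b(z-x,w)}{b(z,x)}\,(z-x)$$
stabilises $\Lambda$ and sends $x$ to $z$. Hence $t_{y,z}^{-1}t_{x,z}$ lies in $K_B$ and sends $x$ to $y$. ∎

The $K_B$-orbits in $W\setminus\{0\}$ are therefore the multiples of these sets by powers of $\varpi$. Note also that $\varpi^{1-\lambda}\beta$ makes $B^*/B$ a symplectic space over $\mathbb F_q$.

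## 3. The Weil representation and vectors fixed by a lattice

**3.1.** Let $L$ be an integral lattice. By (1.1), $\rho$ restricts to a representation of the compact abelian group $L$. Let $\mathcal H^L$ be its space of fixed vectors, and put $\mathcal H^L_x=\rho(-x)\mathcal H^L$ for $x\in W$.

Formula (1.1) gives $\rho(v)\rho(w)=\psi(\beta(v,w))\rho(w)\rho(v)$. Thus $\mathcal H^L_x$ is the eigenspace of $L$ for the character $\psi(\beta(x,\cdot))$. For any lattice $L'\subset L$ we get orthogonal decompositions
$$\mathcal H=\widehat{\bigoplus_{x\in W/L^*}}\mathcal H^L_x,\qquad \mathcal H^{L'}_y=\bigoplus_{x\in(y+L'^*)/L^*}\mathcal H^L_x .\tag{3.1}$$
It is clear from the definitions that
$$M\mathcal H^L_x=\mathcal H^{gL}_{gx}\qquad\text{for }(g,M)\in\widehat{Sp}(W).\tag{3.2}$$

Let $A$ be self-dual. The *lattice model* [MVW, Chapter 2] realises $\mathcal H$ as the space of functions $\varphi$ on $W$ that are square summable modulo $A$ and satisfy $\varphi(w+a)=\psi(\frac12\beta(w,a))\varphi(w)$ for $a\in A$. The action is
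$$\rho(v)\varphi(w)=\psi(\tfrac12\beta(w,v))\,\varphi(w+v).$$
Let $\delta_0$ be the characteristic function of $A$, and put $\delta_x=\rho(-x)\delta_0$. This function has support $x+A$. The $\delta_x$ form an orthonormal basis as $x$ runs over representatives of $W/A$, so $\mathcal H^A_x=\mathbb C\delta_x$.

If $L\subset A$, then (3.1) shows that $\mathcal H^L_y$ consists of the functions supported in $y+L^*$. Consequently, for every integral $L$,
$$\dim\mathcal H^L=[L^*:L]^{1/2}.\tag{3.3}$$

**3.2.** The following lemma is standard for finite Heisenberg groups (see [Ho], [CMS1], [APr]).

**Lemma 3.2.1.** *Let $L$ be an integral lattice.*

*(i) For $w\in L^*$, the operator $\rho(w)$ preserves $\mathcal H^L$, and its restriction depends only on $w+L$. These restrictions, indexed by $L^*/L$, form a basis of $\operatorname{End}(\mathcal H^L)$.*

*(ii) Let $G$ be a subgroup of $\widehat{Sp}(W)$ that stabilises $L$. The sums $\sum_{w\in\Omega}\rho(w)$, where $\Omega$ runs over the $G$-orbits in $L^*/L$, form a basis of $\operatorname{End}_G(\mathcal H^L)$.*

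*Proof.* The first sentence follows from (1.1). Conjugation by $\rho(v)$, $v\in L^*$, multiplies $\rho(w)$ by $\psi(\beta(v,w))$. Different classes $w\in L^*/L$ give different characters of $L^*$, so the restrictions are linearly independent. By (3.3) they form a basis. Conjugation by $G$ permutes this basis, which gives (ii). ∎

**3.3.** We next define parity independently of the model.

**Lemma 3.3.1.** *There is a unique unitary involution $\iota$ of $\mathcal H$ that satisfies $\iota\rho(w)\iota=\rho(-w)$ for all $w$ and has trace $1$ on every $\mathcal H^L$. In each lattice model, $\iota\varphi(w)=\varphi(-w)$. It commutes with $M$ for every $(g,M)\in\widehat{Sp}(W)$.*

*Proof.* Choose $A$ and define $\iota$ by the stated formula. Then $\iota\rho(w)\iota=\rho(-w)$, and $\iota$ has trace $1$ on $\mathcal H^A=\mathbb C\delta_0$.

The operator $\iota$ exchanges $\mathcal H^L_x$ and $\mathcal H^L_{-x}$, and $x\ne-x$ for every nonzero $x\in W/L^*$. By (3.1), it has the same trace on $\mathcal H^L$ and $\mathcal H^{L'}$ whenever $L'\subset L$. Comparing both $L$ and $A$ with $L\cap A$, we see that this trace is always $1$.

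Uniqueness follows from Schur's lemma. By (3.2), $M\iota M^{-1}$ has the same two properties, so it equals $\iota$. ∎

For an $\iota$-stable subspace $V$, we write $V^+$ and $V^-$ for its even and odd parts. Thus $\dim(\mathcal H^L)^+-\dim(\mathcal H^L)^-=1$.

## 4. The metaplectic cover over a maximal compact subgroup

**4.1.** If $M$ is an automorphism of $\mathcal H^L$ commuting with $\iota$, define its *superdeterminant* by
$$\operatorname{sdet}(M\mid\mathcal H^L)=\frac{\det(M\mid(\mathcal H^L)^+)}{\det(M\mid(\mathcal H^L)^-)} .$$
It is multiplicative in $M$. By Lemma 3.3.1, for a scalar $z\ne0$,
$$\operatorname{sdet}(zM\mid\mathcal H^L)=z\operatorname{sdet}(M\mid\mathcal H^L).\tag{4.1}$$
Let $B$ be a good lattice. By (4.1), each $g\in K_B$ has a unique lift $s_B(g)=(g,S(g))$ in $\widehat{Sp}(W)$ such that
$$\operatorname{sdet}(S(g)\mid\mathcal H^B)=1.\tag{4.2}$$
Uniqueness implies that $s_B$ is a homomorphism.

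**Theorem 4.1.1.** *The homomorphism $s_B$ takes its values in $Mp(W)$.*

*Proof.* To each finite-dimensional $\iota$-stable subspace $V$ attach the line
$$D(V)=\operatorname{Hom}(\det V^-,\det V^+)^{\otimes2},$$
where $\det$ denotes the top exterior power. The square removes all signs, so the identification $D(V_1\oplus V_2)=D(V_1)\otimes D(V_2)$ does not depend on the order of the summands.

Suppose $V=X\oplus\iota X$. The operator equal to $1$ on $X$ and to $-1$ on $\iota X$ maps $V^-$ isomorphically onto $V^+$. The square of the determinant of this isomorphism is a nonzero element $\Delta(X)$ of $D(V)$. Directly from the definition,
$$\Delta(\iota X)=\Delta(X),\qquad\Delta(X_1\oplus X_2)=\Delta(X_1)\otimes\Delta(X_2).$$

Let $L'\subset L$ be integral lattices. By (3.1), $\mathcal H^{L'}$ is the sum of $\mathcal H^L$ and the spaces $\mathcal H^L_x\oplus\iota\mathcal H^L_x$, one for each pair $\pm x$ of nonzero elements of $L'^*/L^*$. This gives a canonical isomorphism
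$$D(\mathcal H^L)\to D(\mathcal H^{L'}),\qquad \xi\mapsto\xi\otimes\bigotimes_{\pm x}\Delta(\mathcal H^L_x).$$
These isomorphisms are transitive for $L''\subset L'\subset L$. Indeed, for $y\notin L'^*$, (3.1) shows that $\Delta(\mathcal H^{L'}_y)$ is the product of the $\Delta(\mathcal H^L_x)$ over $x\in(y+L'^*)/L^*$. Any two integral lattices contain a third, so the direct limit of the lines $D(\mathcal H^L)$ is a line $D$.

By (3.2) and Lemma 3.3.1, an element $(g,M)$ maps $D(\mathcal H^L)$ to $D(\mathcal H^{gL})$ and sends $\Delta(\mathcal H^L_x)$ to $\Delta(\mathcal H^{gL}_{gx})$. So $\widehat{Sp}(W)$ acts on $D$, through a character $\phi$, and
$$\phi(g,M)=\operatorname{sdet}(M\mid\mathcal H^L)^2\qquad\text{whenever }gL=L .$$
In particular $\phi(1,z)=z^2$. Hence $|\phi|$ factors through the perfect group $Sp(W)$ and is trivial. It follows that $\ker\phi$ maps onto $Sp(W)$ with kernel $\{\pm1\}$, so $\ker\phi=Mp(W)$. Finally, $\phi\circ s_B=1$ by (4.2). ∎

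From now on we regard $K_B$ as a subgroup of $Mp(W)$ through $s_B$. Its full inverse image is $K_B\times\{\pm1\}$, and the Weil representation restricts to $S$ on $K_B$.

**4.2.** Put $\varepsilon=(-1)^{(q^l-1)/2}$.

**Lemma 4.2.1.** *(i) Let $L\subset B$ be a lattice. If $g\in K_B$ stabilises $L$ and acts trivially on $L^*/L$, then $S(g)$ is the identity on $\mathcal H^L$. In particular, $S$ is continuous.*

*(ii) $S(-1)=\varepsilon\iota$.*

*(iii) Let $W=W_1\oplus W_2$ be an orthogonal sum, and let $B=B_1\oplus B_2$ with $B_i$ good in $W_i$. Identify $\mathcal H$ with $\mathcal H_1\widehat\otimes\mathcal H_2$ by means of the lattice model of a sum $A_1\oplus A_2$. Then $S(g_1,g_2)=S_1(g_1)\otimes S_2(g_2)$ for $g_i\in K_{B_i}$.*

*Proof.* (i) By Lemma 3.2.1, $S(g)$ is a scalar on $\mathcal H^L$. Since $\mathcal H^B\subset\mathcal H^L$, this scalar is $1$ by (4.1) and (4.2).

(ii) The odd part of $\mathcal H^B$ has dimension $(q^l-1)/2$, so $\operatorname{sdet}(\iota\mid\mathcal H^B)=\varepsilon$.

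(iii) We have $\iota=\iota_1\otimes\iota_2$ and $\mathcal H^B=\mathcal H_1^{B_1}\otimes\mathcal H_2^{B_2}$. Each vector in a basis of $\mathcal H_2^{B_2}$ made of even and odd vectors contributes a factor $\operatorname{sdet}(S_1(g_1)\mid\mathcal H_1^{B_1})^{\pm1}=1$ to the superdeterminant of $S_1(g_1)\otimes1$. So this operator satisfies (4.2). The same holds for $1\otimes S_2(g_2)$. ∎

**4.3.** We check that $s_B$ is the section used in [Wa] and [MT1, §4.2]. This serves only to match our statements with theirs.

By Lemma 3.2.1, $\mathcal H^B$ is the irreducible representation of the finite Heisenberg group of $B^*/B$ with central character $\bar\psi(a)=\psi(\varpi^{\lambda-1}a)$. So it carries the standard Weil representation $\omega$ of $Sp(B^*/B)$ [Gé]. Waldspurger's section is the one for which $K_B$ acts on $\mathcal H^B$ through $\omega$.

In a Schrödinger model of $\omega$, the involution $\iota$ is $f(y)\mapsto f(-y)$. The unipotent radical of a Siegel parabolic subgroup acts by multiplication by functions $\bar\psi\circ Q$, with $Q$ a quadratic form. Such a function is even and equals $1$ at the origin, so these operators have superdeterminant $1$. The conjugates of this radical contain all transvections and hence generate $Sp(B^*/B)$. Thus Waldspurger's section satisfies (4.2) and equals $s_B$. The argument includes the case of $SL_2(\mathbb F_3)$.

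## 5. Restriction to a maximal compact subgroup

**5.1.** Let $B$ be a good lattice. We use the lattice model of a self-dual lattice $A\supset B$, in which $\mathcal H^B$ is the space of functions supported in $B^*$. By Lemma 2.2.1, the $K_B$-orbits in $W\setminus B^*$ are the nonempty sets among
$$\Sigma_n=\varpi^{-n}(B^*\setminus B)\quad(n\ge1),\qquad\Sigma'_n=\varpi^{-n-1}(B\setminus\varpi B^*)\quad(n\ge0).$$
For any of these sets $\Sigma$, let $\mathcal E(\Sigma)=\bigoplus_{x\in\Sigma/B^*}\mathcal H^B_x$ be the space of functions supported in $\Sigma$.

For $x\notin B^*$, let $K_B(\hat x)$ be the stabiliser of $\hat x=x+B^*$. If $g\in K_B(\hat x)$ and $f\in\mathcal H^B$, then (1.1) gives
$$S(g)\rho(-x)f=\rho(-gx)S(g)f=\rho(-x)\sigma_x(g)f,$$
where
$$\sigma_x(g)=\psi(\tfrac12\beta(gx,x))\,\rho(x-gx)\,S(g).\tag{5.1}$$
So $\sigma_x$ is a representation of $K_B(\hat x)$ on $\mathcal H^B$, equivalent to its action on $\mathcal H^B_x$. Since $-1\notin K_B(\hat x)$, we can extend it to representations $\sigma_x^\pm$ of $\{\pm1\}\times K_B(\hat x)$ by setting $\sigma_x^\pm(-1)=\pm\varepsilon$.

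**5.2.** We can now decompose $S$.

**Theorem 5.2.1.** *(i) The space $\mathcal H$ is the Hilbert sum of the $K_B$-stable subspaces $(\mathcal H^B)^\pm$, $\mathcal E(\Sigma_n)^\pm$ for $n\ge1$, and $\mathcal E(\Sigma_n')^\pm$ for $n\ge0$. Their dimensions are respectively*
$$\tfrac12(q^l\pm1),\qquad\tfrac12q^{2rn-l}(q^{2l}-1),\qquad\tfrac12q^{2rn+l}(q^{2(r-l)}-1).$$

*(ii) The nonzero spaces in this list are irreducible and pairwise inequivalent. In particular, $S$ is multiplicity free.*

*(iii) The spaces $(\mathcal H^B)^\pm$ are the even and odd parts of the Weil representation of $Sp(B^*/B)$. If $\Sigma$ is the orbit of $x\notin B^*$, then*
$$\mathcal E(\Sigma)^\pm\simeq\operatorname{Ind}_{\{\pm1\}\times K_B(\hat x)}^{K_B}\sigma_x^\pm .$$

*Proof.* (i) The decomposition and its stability follow from (3.1), (3.2) and Lemma 3.3.1. The dimension of $\mathcal E(\Sigma)$ is the number of cosets of $A$ in $\Sigma$. We have $[\varpi^{-n}B^*:A]=q^{2rn+l}$ for $n\ge0$, and $[\varpi^{-n}B:A]=q^{2rn-l}$ for $n\ge1$. Since $\iota$ has trace $1$ on $\mathcal H^B$ and trace $0$ on $\mathcal E(\Sigma)$, the formulas follow.

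(ii) Let $L=\varpi^NB$ with $N\ge1$, so that $L^*=\varpi^{-N}B^*$. Let $c\in\{1,2\}$ be the number of nonempty sets in Lemma 2.2.1. Put $c'=1$ if $l>0$, and $c'=0$ if $l=0$.

The group $K_B$ has $cN$ orbits in $L^*\setminus B^*$, has $c'$ orbits in $B^*\setminus B$, and has $cN$ orbits in $B\setminus L$. Each of them is a union of cosets of $L$. Counting also the zero class of $L^*/L$, Lemma 3.2.1 gives
$$\dim\operatorname{End}_{K_B}(\mathcal H^L)=2cN+c'+1 .$$
On the other hand, $\mathcal H^L$ is the sum of exactly $2cN+c'+1$ nonzero spaces from the list: two for each orbit in $L^*\setminus B^*$, and $1+c'$ inside $\mathcal H^B$. The projections onto these spaces therefore span $\operatorname{End}_{K_B}(\mathcal H^L)$. So the spaces are irreducible and pairwise inequivalent. As $N$ is arbitrary, (ii) follows.

(iii) The first assertion was proved in 4.3. The space $\mathcal E(\Sigma)^\pm$ is the direct sum of the spaces $(\mathcal H^B_y\oplus\mathcal H^B_{-y})^\pm$, indexed by the pairs $\{y,-y\}$ in $\Sigma/B^*$. The group $K_B$ permutes these summands transitively, and the one indexed by $\{x,-x\}$ has stabiliser $\{\pm1\}\times K_B(\hat x)$. By (5.1) and Lemma 4.2.1(ii), the map $f\mapsto(1\pm\iota)\rho(-x)f$ is an isomorphism from $\sigma_x^\pm$ onto this summand. ∎

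**Remarks.** (i) In [MT1, §5.3] the two extensions of $\sigma_x$ are labelled by their value at $-1$. The factor $\varepsilon$ makes the label agree with the parity of the functions. The list of representations is the same.

(ii) The intermediate decomposition of [MT1, §5.1], under $P_B=K_B\cap K_A$, is not needed here, but it follows in the same way. We use the notation of the proof of Lemma 2.2.1.

For $\Lambda=B$, the transvections $t_{x,z}$ act trivially on $B^*/B$, so $P_B$ is transitive on $B\setminus\varpi B^*$. Every transvection of $B^*/B$ lifts to $K_B$, so $P_B$ maps onto the stabiliser of the Lagrangian $A/B$. That stabiliser is transitive on the nonzero vectors of $A/B$, and on the vectors outside $A/B$. For $\Lambda=B^*$ and $x\equiv y \pmod B$, the element $t_{y,z}^{-1}t_{x,z}$ acts trivially on $B^*/B$. Hence $P_B$ is transitive on $A\setminus B$ and on $B^*\setminus A$.

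The count above, with $L=\varpi^NA$, now shows that $\mathcal H$ is multiplicity free under $P_B$. Its constituents are $\mathbb C\delta_0$ and the spaces of even or odd functions supported on one orbit in $W\setminus A$. They are monomial, because $\dim\mathcal H^A_x=1$.

## 6. Restriction to an elliptic maximal torus

**6.1.** Let $k'/k$ be a finite extension, $k''/k'$ a quadratic extension with conjugation $\tau$, and $u\in k''^\times$ an element with $u^\tau=-u$. Put
$$W=k'',\qquad\beta(x,y)=\tfrac12\operatorname{tr}_{k''/k}(ux^\tau y),\qquad T=\{t\in k''\mid tt^\tau=1\}.$$
Acting by multiplication, $T$ is an elliptic maximal torus of $Sp(W)$. Tori of this form are called *irreducible*. Every elliptic maximal torus of a symplectic group is a product of irreducible ones, acting on the summands of an orthogonal decomposition ([Ho], [Mor]). Until 6.4 we take $T$ irreducible.

Let $\mathfrak P$ be the maximal ideal of the integers of $k''$, let $\operatorname{val}$ be the normalised valuation of $k''$, and let $q'$ be the order of the residue field of $k'$. If $\mathfrak P^d$ is the different of $k''/k$, then
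$$(\mathfrak P^m)^*=\mathfrak P^{\kappa-m},\qquad\text{where }\kappa=\lambda\operatorname{val}(\varpi)-d-\operatorname{val}(u).$$
When $k''/k'$ is ramified, $\operatorname{val}(\varpi)$ is even while $d$ and $\operatorname{val}(u)$ are odd, so $\kappa$ is even. Put
$$B=\mathfrak P^{\lceil\kappa/2\rceil},\qquad B^*=\mathfrak P^{\lfloor\kappa/2\rfloor},\qquad A=B+(B^*\cap k').$$
Then $B$ is good and $T\subset K_B$. If $\kappa$ is even, $A=B=B^*$. If $\kappa$ is odd, then $[B^*:B]=q'^2$ and $[A:B]=q'$, and $A$ is integral because $\beta$ vanishes on $k'\times k'$. So $A$ is self-dual in both cases, and we use its lattice model.

Put $T_0=T$ and $T_m=T\cap(1+\mathfrak P^m)$ for $m\ge1$. The *conductor* of a character of $T$ is the least $m$ such that it is trivial on $T_m$. By Lemma 4.2.1(i), $T_1$ acts trivially on $\mathcal H^B$, and so does all of $T$ when $\kappa$ is even. As $\delta_0\in\mathcal H^B$, we get
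$$S(t)\delta_x=\delta_{tx}\qquad\text{if }t\in T_1,\text{ or if $t\in T$ and $\kappa$ is even.}\tag{6.1}$$

Suppose $k''/k'$ is unramified. The norm is then surjective on the unit groups and on each of their congruence subgroups, so
$$[T:T_m]=(q'+1)\,q'^{\,m-1}\qquad(m\ge1).\tag{6.2}$$
The group $T/T_1$ embeds in the multiplicative group of the residue field, so it is cyclic of order $q'+1$. We write $\eta_0$ for its character of order $2$. For a unit $z$, the value $\eta_0(z/z^\tau)$ is the Legendre symbol of the residue of $zz^\tau$ in $\mathbb F_{q'}$.

**6.2.** We begin with multiplicity one.

**Theorem 6.2.1.** *Each character of $T$ occurs at most once in $\mathcal H$.*

*Proof.* Let $L=\mathfrak P^m\subset B$. The conjugation $\tau$ preserves $L$ and $L^*$, and $\beta(x^\tau,y^\tau)=\beta(y,x)$. By (1.1) and Lemma 3.2.1(i), the map $\rho(w)\mapsto\rho(w^\tau)$ extends linearly to an anti-automorphism of $\operatorname{End}(\mathcal H^L)$.

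For $w\neq0$ we have $w^\tau/w\in T$, so $\tau$ preserves each $T$-orbit. By Lemma 3.2.1(ii), the anti-automorphism is the identity on $\operatorname{End}_T(\mathcal H^L)$. This algebra is therefore commutative, and $\mathcal H^L$ is multiplicity free. The spaces $\mathcal H^L$ increase with $m$ and have dense union, so the theorem follows. ∎

**6.3.** For $x\in k''\setminus B^*$, put $n(x)=\kappa-2\operatorname{val}(x)$. The values of $n(x)$ are the integers $n\ge2$ with $n\equiv\kappa\pmod 2$. The stabiliser of $\dot x=x+B$ in $T$ is $T(\dot x)=T_{\lceil n(x)/2\rceil}$. For $t\in T(\dot x)$, put
$$\chi_x(t)=\psi(\tfrac12\beta(tx,x))=\psi\bigl(-\tfrac14\operatorname{tr}_{k''/k}(uxx^\tau t)\bigr).$$

**Lemma 6.3.1.** *The group $T(\dot x)$ acts on $\mathcal H^B_x$ by the scalar $\chi_x$, which is therefore a character. Every character of $T$ that extends $\chi_x$ has conductor $n(x)$.*

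*Proof.* For $t\in T(\dot x)$, both $S(t)$ and $\rho(x-tx)$ are the identity on $\mathcal H^B$. So (5.1) gives the first assertion.

Write $n=n(x)$ and let $m\ge\lceil n/2\rceil$. For $y\in k''$, the number $\beta(yx,x)$ depends only on $y_-=\frac12(y-y^\tau)$. The sets $T_m$ and $\mathfrak P^m$ have the same image under $y\mapsto y_-$. Indeed, $t_-=(t-1)_-$ for $t\in T_m$. Conversely, for $y\in\mathfrak P^m$, Hensel's lemma gives $s\in k'$ with $s^2=1+y_-^2$ and $s\equiv1\pmod{\mathfrak P^{2m}}$, and then $s+y_-\in T_m$.

Hence $\chi_x$ is trivial on $T_m$ if and only if $x\in(\mathfrak P^mx)^*$, that is, if and only if $m\ge n$. Since $n\ge2$, this applies to both $m=n-1$ and $m=n$. ∎

**Theorem 6.3.1.** *Let $\chi$ be a character of $T$ of conductor $n$.*

*a) Suppose $n\le1$.*

*(i) If $\kappa$ is even, $\chi$ occurs in $\mathcal H$ if and only if it is trivial. Its eigenspace is then $\mathbb C\delta_0$.*

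*(ii) If $\kappa$ is odd, $\chi$ occurs if and only if $\chi\ne\eta_0$. Its eigenspace is then spanned by $\sum_{t\in T/T_1}\chi(t)^{-1}S(t)\delta_x$ for some $x\in B^*$.*

*b) Suppose $n\ge2$.*

*(i) The character $\chi$ occurs if and only if it extends $\chi_x$ for some $x$ with $n(x)=n$. When $\kappa$ is odd, $x$ can be chosen so that $\operatorname{val}(x+x^\tau)=\operatorname{val}(x)$. For any $x$ so chosen, the eigenspace is spanned by*
$$\varphi_\chi=\sum_{t\in T/T(\dot x)}\chi(t)^{-1}S(t)\delta_x .$$

*(ii) If $k''/k'$ is unramified, $\chi$ occurs if and only if $n\equiv\kappa\pmod2$.*

*Proof.* For $m\ge2$ with $m\equiv\kappa\pmod2$, let $\mathcal F_m$ be the sum of the spaces $\mathcal H^B_x$ with $n(x)=m$. Then $\mathcal H$ is the Hilbert sum of the $T$-stable spaces $\mathcal H^B$ and $\mathcal F_m$.

An eigenvector of $T$ in $\mathcal F_m$ has a nonzero component in some $\mathcal H^B_x$. By Lemma 6.3.1, its character extends $\chi_x$ and has conductor $m$. The characters occurring in $\mathcal H^B$ have conductor at most $1$. So the condition in b)(i) is necessary, and a) concerns only $\mathcal H^B$.

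a) If $\kappa$ is even, then $\mathcal H^B=\mathbb C\delta_0$, with trivial action.

If $\kappa$ is odd, then $\dim\mathcal H^B=q'$. By Theorem 6.2.1, $\mathcal H^B$ contains all the $q'+1$ characters of $T/T_1$ except one, say $\eta$. Put $h=(q'+1)/2$, and let $\xi$ generate the character group of $T/T_1$. The value at $-1$ divides the characters into two families,
$$\{\xi^{2i}\mid0\le i<h\}\qquad\text{and}\qquad\{\xi^{2i+1}\mid0\le i<h\}.$$
The products of the two families differ by the factor $\xi^h=\eta_0=\eta_0^{-1}$.

By Lemma 4.2.1(ii), the even and odd parts of $\mathcal H^B$ are the eigenspaces of $S(-1)$. Their dimensions are $h$ and $h-1$. So the even part contains one whole family, and the odd part contains the other with $\eta$ removed. Now (4.2) reads
$$1=\operatorname{sdet}(S(t)\mid\mathcal H^B)=\eta_0(t)\,\eta(t)\qquad(t\in T),$$
and therefore $\eta=\eta_0$.

The $\delta_x$ with $x\in B^*$ span $\mathcal H^B$. So if $\chi\ne\eta_0$, one of them has a nonzero projection on the $\chi$-eigenspace. The sum in the statement is $q'+1$ times this projection.

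b)(i) Suppose that $\chi$ extends $\chi_x$. The condition $\operatorname{val}(x+x^\tau)=\operatorname{val}(x)$ means that $x^\tau/x\not\equiv-1\pmod{\mathfrak P}$. Replacing $x$ by $tx$, with $t\in T$, does not change $\chi_x$ and multiplies $x^\tau/x$ by $t^{-2}$. When $\kappa$ is odd, $T/T_1$ is cyclic of order at least $4$, so the condition can be arranged.

By Lemma 6.3.1, $\varphi_\chi$ is well defined and transforms by $\chi$. In view of Theorem 6.2.1, it remains to show that $\varphi_\chi\ne0$. For this it is enough that $S(t)\delta_x$ be orthogonal to $\delta_x$ whenever $t\notin T(\dot x)$. Put $z=(t-1)x$, so that $z\notin B$.

If $z\notin B^*$, the two vectors lie in the orthogonal spaces $\mathcal H^B_{tx}$ and $\mathcal H^B_x$.

If $z\in B^*$, then $\kappa$ is odd, and $t\in T_1$ because $x\notin B^*$. So $S(t)\delta_x=\delta_{tx}$ by (6.1). By the choice of $x$, the element
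$$z-z^\tau=(t-1)(x+t^{-1}x^\tau)$$
has the same valuation as $z$, so it is not in $B$. But $a-a^\tau\in B$ for every $a\in A$. Hence $z\notin A$, and $\delta_{tx}$ and $\delta_x$ have disjoint supports.

b)(ii) We have seen that the congruence is necessary. Suppose it holds. Then $\mathcal F_n$ is the orthogonal complement of $\mathcal H^{\mathfrak P^{-1}L}$ in $\mathcal H^L$, where $L=\mathfrak P^{(\kappa+n)/2}$. By (3.3) and (6.2),
$$\dim\mathcal F_n=q'^{\,n}-q'^{\,n-2}=[T:T_n]-[T:T_{n-1}].$$
The right-hand side is the number of characters of conductor $n$. Only these characters occur in $\mathcal F_n$, each at most once. So all of them occur. ∎

**Remark.** To compare with [MT1, §6], note that $A$ and $B$ are the lattices used there. The integer $\mu$ of that paper is $\kappa$ in the unramified case. It is $\kappa/2$ in the ramified case, where $u$ is taken to be a uniformiser. With their uniformiser $\varpi''$, write $x=\varpi''^{(\kappa-n)/2}a$, where $a$ is a unit. Then $\chi_x$ is their character with parameter $aa^\tau$, and our condition on $x$ says that $a+a^\tau$ is a unit. For even $\kappa$, formula (6.1) turns $\varphi_\chi$ into $\sum\chi(t)^{-1}\delta_{tx}$.

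**6.4.** Finally, let $T=T^{(1)}\times\dots\times T^{(N)}$ be any elliptic maximal torus, acting on $W=W_1\oplus\dots\oplus W_N$ with each $T^{(i)}$ irreducible. Let $B_i\subset A_i$ be the lattices of 6.1 in $W_i$, and put $B=\bigoplus B_i$ and $A=\bigoplus A_i$. We lift $T\subset K_B$ to $Mp(W)$ by $s_B$. The lattice model of $A$ is $\mathcal H_1\widehat\otimes\cdots\widehat\otimes\mathcal H_N$.

**Theorem 6.4.1.** *The Weil representation is multiplicity free on $T$. A character $\chi=\chi_1\otimes\dots\otimes\chi_N$ occurs if and only if each $\chi_i$ satisfies the conditions of Theorem 6.3.1. Its eigenspace is then spanned by the tensor product of the eigenvectors given there.*

*Proof.* By Lemma 4.2.1(iii), $S(t_1,\dots,t_N)=S_1(t_1)\otimes\dots\otimes S_N(t_N)$. So the $\chi$-eigenspace is the tensor product of the $\chi_i$-eigenspaces, and Theorems 6.2.1 and 6.3.1 apply to each factor. ∎
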